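\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\maxcut}{\textsc{Max-Cut}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\Large A $0.8783$-approximation algorithm for simultaneous \maxcut\\ on logarithmically many graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous \maxcut{} asks for one cut that is large in each of $k$ weighted graphs on a common set of $n$ vertices. Bhangale, Khot, Kopparty, Sachdeva and Thiruvenkatachari \cite{BKKST18} gave a $0.8780$-approximation whose running time is polynomial for constant $k$, with an exponent that grows with $k$.

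We improve both the ratio and the range of $k$. We give a randomized $0.8783$-approximation that runs in time $2^{O(k)}$ times a fixed polynomial. This is polynomial for all $k=O(\log n)$, and under the Exponential Time Hypothesis no positive ratio is achievable beyond that range. The algorithm uses no SDP hierarchy. It decorrelates a solution of the basic SDP with $O(k)$ random guesses, and then rounds it by a walk in the style of Beck and Fiala. The ratio comes from a new rounding function, which we analyze without a computer search.
\end{abstract}

\section{Introduction}

This paper determines how many graphs a near-optimal approximation algorithm for simultaneous \maxcut{} can handle, and improves the best known ratio. The input consists of $k$ graphs on a vertex set $V$ of size $n$, given by nonnegative rational weight functions $\calE_1,\dots,\calE_k$ on $\binom V2$, each of total weight $1$. For $x\in\{\pm1\}^V$, let $\val_\ell(x)$ be the $\calE_\ell$-weight of the edges $uv$ with $x_u\ne x_v$. Two guarantees have been studied.
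\begin{itemize}
\item {\bf $\alpha$-minimum approximation:} find $y$ with $\min_\ell\val_\ell(y)\ge\alpha\max_x\min_\ell\val_\ell(x)$.
\item {\bf $\alpha$-Pareto approximation:} given targets $c_1,\dots,c_k$ and the promise that some $x^\star$ has $\val_\ell(x^\star)\ge c_\ell$ for all $\ell$, find $y$ with $\val_\ell(y)\ge\alpha c_\ell$ for all $\ell$.
\end{itemize}
The second implies the first, by binary search.

For one graph, the Goemans--Williamson ratio $\alpha_{GW}=0.878567\ldots$ \cite{GW95} is optimal under the Unique Games Conjecture \cite{KKMO07}. For several graphs, Bhangale, Kopparty and Sachdeva \cite{BKS15} obtained a $(1/2-\eps)$-Pareto approximation in time $2^{\poly(k/\eps)}\poly(n)$. They also showed, under the Exponential Time Hypothesis (ETH), that no positive ratio is achievable in polynomial time when $k=\omega(\log n)$. The best previous ratio is $0.8780$, due to \cite{BKKST18}. That algorithm takes time $n^{\poly(k)}$, and its ratio was verified by computer. Bhangale and Khot \cite{BK20} later showed that the ratio $\alpha_{GW}-10^{-5}$ is Unique-Games hard, so some loss relative to $k=1$ is to be expected.

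Our main result is the following. Here $N\ge n$ is the bit length of the input.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, given any number $k$ of weighted graphs and targets $c_1,\dots,c_k$, runs in time $2^{O(k)}\poly(N)$ and outputs a $0.8783$-Pareto approximation with probability at least $0.9$. In particular, it runs in polynomial time for $k=O(\log n)$.
\end{theorem}

\begin{remark}
The dependence on $k$ is optimal, up to the constant in the exponent, under randomized ETH. This is essentially the lower bound of \cite{BKS15}. Turn each clause of a monotone not-all-equal 3-SAT instance into a triangle, and regard each triangle as a separate graph. Any positive ratio then decides the instance, and ETH excludes doing so in time $2^{o(k)}\poly(N)$ for $k$ clauses \cite{IPZ01}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} closes more than half of the gap between $0.8780$ and $\alpha_{GW}$. It does not determine the optimal ratio: a gap of less than $2.6\cdot10^{-4}$ to the hardness bound of \cite{BK20} remains.
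\end{remark}

\subsection{Overview of the algorithm}

We keep the outline of \cite{BKKST18}: fix a small set of vertices, find an SDP solution with little global correlation, and round it. There, each graph is made to fail with probability $O(1/k)$ and a union bound is applied. This requires accuracy $1/\poly(k)$ at every stage. To reach time $2^{O(k)}$ we must work with constant accuracy, and each stage needs a different argument.

The first stage deals with targets that are tiny compared with the total weight. We fix $O(k)$ vertices so that every target can be taken to be a constant fraction of the weight still undecided. An additive error is then as good as a multiplicative one. As in \cite{BKKST18}, we compare with a randomly perturbed optimum. Harris' inequality shows that the perturbation harms no graph with probability at least $2^{-k}$. We show that the chance of needing more than $O(k)$ vertices is smaller still. No post-processing is required.

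The second stage makes the covariance matrix of the SDP solution small in operator norm, with respect to the \emph{sum} of the $k$ degree measures. We keep a guess for the optimal cut. If no SDP solution is concentrated around the guess, the dual SDP provides a random direction that improves the guess with constant probability. Only $O(k)$ improvements are possible.

At this point Gaussian rounding would still fail on each graph with constant probability. The third stage therefore builds a substitute for the Gaussian vector in small deterministic steps. Each step spends a little of the covariance and preserves the expected value of every unfinished graph. The operator norm bound forces the remaining covariance to have rank larger than the number of unfinished graphs, so a step is always available.

\subsection{Note about the rounding procedure}

The three stages turn any threshold rule that achieves ratio $\alpha$ on each single edge into an $(\alpha-\eps)$-Pareto approximation (Theorem~\ref{thm:transfer}). The rule of \cite{BKKST18} was found by computer search. Ours gives a vertex of bias $b$ the threshold $\sqrt{30/31}\,\artanh b$, except when $|b|$ is close to $1$. The function $\artanh b$ is the Mercator coordinate of the latitude $\arcsin b$. With this choice, the rate at which the rounded sign changes along a great circle has a simple product form, and we can bound its integral directly.

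\subsection{Other related work}

Reducing global correlation by conditioning is due to \cite{BRS11,GS11,RT12}, and Guruswami and Sinop \cite{GS12} implement several such algorithms in time $2^{O(r)}\poly(n)$ for $r$ rounds of the hierarchy. Our second stage is instead an energy argument of the kind used for weak regularity \cite{FK99}. The third combines the counting argument of Beck and Fiala \cite{BF81} with Lindeberg's replacement method. Walks in the null space of a set of constraints appear in \cite{LM15}, and rounding \maxcut{} by a diffusion appears in \cite{ABGNSS20,EN19}.

Threshold rules go back to \cite{LLZ02} and were used for {\sc Max-Bisection} in \cite{RT12,ABG16}. For that problem, Brakensiek, Huang, Potechin and Zwick \cite{BHPZ25} showed that low correlation of the SDP solution cannot by itself give the ratio $0.87853$.

\section{Preliminaries}

\subsection{Configurations and threshold rules}

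Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. A \emph{configuration} is a triple $(b,b',q)$ with $1+\sigma b+\sigma'b'+\sigma\sigma'q\ge0$ for all $\sigma,\sigma'\in\{\pm1\}$. An \emph{SDP solution} is a pair $(b,X)\in\R^V\times\R^{V\times V}$ such that $X\succeq bb^T$, all $X_{vv}=1$, and every $(b_u,b_v,X_{uv})$ is a configuration.

\begin{definition}[Threshold rule]
A rule consists of a cutoff $\theta\in(0,1]$ and an efficiently computable odd function $r:[-1,1]\to[-1,1]$ with $\lim_{b\to1}r(b)=r(1)=1$. It rounds $(b,X)$ using a Gaussian vector $Z$ with standard normal coordinates. Among the vertices with $|b_v|\le\theta$ and $|b_v|<1$,
\[
\E[Z_uZ_v]=\frac{X_{uv}-b_ub_v}{\sqrt{(1-b_u^2)(1-b_v^2)}} .
\]
Every other coordinate is independent of the rest. We set $Y_v=1$ if $Z_v\le t_v:=\Phi^{-1}\bigl((1+r(b_v))/2\bigr)$, and $Y_v=-1$ otherwise. The rule has \emph{ratio} $\alpha$ if $\Pr[Y_u\ne Y_v]\ge\alpha(1-X_{uv})/2$ always holds.
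\end{definition}

\subsection{Harris' inequality}

We use the following fact \cite{Har60}. If $A_1,\dots,A_k$ are decreasing events determined by independent bits, then $\Pr[\bigcap_\ell A_\ell]\ge\prod_\ell\Pr[A_\ell]$.

\section{Algorithm for simultaneous weighted \maxcut}

\subsection{Notation}

Following \cite{BKS15}, an edge is \emph{active} for $S\subseteq V$ if it has an endpoint outside $S$. Let $W_\ell(S)$ be the $\calE_\ell$-weight of the active edges.

A \emph{schedule} is a nondecreasing sequence of indices in $[k]$. There are $\binom{T+k}{k}$ schedules of length at most $T$. To \emph{run} a schedule, start from $S=\emptyset$. For each index $\ell$ in turn, sample an active edge with probability proportional to $\calE_\ell$ and add its endpoints to $S$. The run aborts if $W_\ell(S)=0$ when $\ell$ is reached.

Once $S$ is chosen, the graphs with $W_\ell(S)=0$ are decided by the assignment to $S$. For each of the other graphs, let $\mu_\ell$ be $\calE_\ell$ conditioned on the active edges. Put
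\[
\pi_\ell(v)=\sum_{e\ni v}\mu_\ell(e),\qquad \pi(v)=\sum_\ell\pi_\ell(v),\qquad D=\mathrm{diag}\bigl(\sqrt{\pi(v)}\bigr).
\]
Thus $\sum_v\pi_\ell(v)=2$ and $\tr D^2\le2k$.

\subsection{Algorithm}

Fix a rule and $\eps\in(0,1/5]$. Figure~\ref{fig:alg} shows one trial. A trial takes polynomial time, and we will show that it succeeds with probability $2^{-O(k)}$. The constants $\eta$, $\delta$ and $T/k$ are chosen below and depend only on $\eps$ and the rule.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Input}: weights $\calE_1,\dots,\calE_k$ and targets $c_1,\dots,c_k$.\\
{\bf Output}: a cut $y\in\{\pm1\}^V$.
\begin{enumerate}
\item Run a uniformly random schedule of length at most $T$ to obtain $S$. Choose $h\in\{\pm1\}^S$ uniformly.
\item Put $c'_\ell=\max\{(1-\eps)c_\ell,\ \eta W_\ell(S)\}$. Let $\calK$ be the convex set of SDP solutions with $b|_S=h$ and
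\[
\sum_{uv}\calE_\ell(uv)\frac{1-X_{uv}}2\ge(1-\eps)c'_\ell\qquad\text{for all }\ell\in[k].
\]
\item Search for $(b,X)\in\calK$ with $D(X-bb^T)D\preceq2\delta I$ (Section~\ref{sec:decor}). Abort if none is found.
\item Round $(b,X)$ by the walk of Section~\ref{sec:walk}.
\end{enumerate}
\end{minipage}}
\caption{One trial of the algorithm}\label{fig:alg}
\end{figure}

\subsection{Analysis of the Algorithm}

\subsubsection{Pre-processing: fixing $O(k)$ vertices}

\begin{lemma}\label{lem:pre}
Let $\eta=\eps/32$ and $T=Ck$, where $C=C(\eps)$ is a large enough integer. There is a cut $x^\circ$ with $\val_\ell(x^\circ)\ge(1-\eps)c_\ell$ for all $\ell$ such that, with probability at least $2^{-T-k-1}$, the set $S$ of Step~1 satisfies
\begin{equation}\label{eq:pre}
\val_\ell(x^\circ)\ge\eta W_\ell(S)\qquad\text{for all }\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\eps/4$, and obtain $\tilde x$ by flipping each coordinate of $x^\star$ independently with probability $p$. Let $A_\ell$ be the event that the edges which are cut by $x^\star$ and have a flipped endpoint have $\calE_\ell$-weight at most $\eps\val_\ell(x^\star)$. Markov's inequality gives $\Pr[A_\ell]\ge1/2$. These events are decreasing in the set of flipped vertices, so
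\begin{equation}\label{eq:harris}
\Pr\bigl[\val_\ell(\tilde x)\ge(1-\eps)c_\ell\text{ for all }\ell\bigr]\ge2^{-k}.
\end{equation}

For a cut $x$, define the \emph{run guided by $x$} as follows. Start from $S=\emptyset$. While some $\ell$ has $\val_\ell(x)<\eta W_\ell(S)$, take the least such $\ell$, sample an active edge proportionally to $\calE_\ell$, and add its endpoints to $S$. Since $W_\ell(S)$ never increases, the indices used form a schedule. Any sequence of indices and edges that is possible in the guided run has the same probability there as in the ordinary run of that schedule.

Call $x$ \emph{slow} if its guided run makes at least $T$ steps with probability at least $1/2$. Given $x$ and the past, each sampled edge is cut by $x$ with probability less than $\eta$. So if $x$ is slow, then with probability at least $1/4$ the guided run makes $T$ steps and at most $4\eta T=pT/2$ of its first $T$ edges are cut.

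Now fix a schedule of length $T$ and consider its ordinary run. The edges are independent of $\tilde x$, and each has an endpoint that lies in no earlier edge. Hence each is cut by $\tilde x$ with probability at least $p$, given the outcomes for the earlier edges. By the Chernoff bound, the probability that the run completes with at most $pT/2$ cut edges is at most $e^{-pT/8}$. Summing over schedules,
\[
\Pr[\tilde x\text{ is slow}]\le4\binom{T+k}{k}e^{-pT/8}\le4\bigl(e(C+1)e^{-pC/8}\bigr)^k<2^{-k}
\]
for large $C$. So some outcome $x^\circ$ satisfies the event in (\ref{eq:harris}) and is not slow. Its guided run reaches (\ref{eq:pre}) within $T$ steps with probability at least $1/2$. There are at most $2^{T+k}$ schedules, and the lemma follows.
\end{proof}

Call Step~1 \emph{successful} if (\ref{eq:pre}) holds and $h=x^\circ|_S$. Since $|S|\le2T$, this has probability $2^{-O(k)}$. In that case $\val_\ell(x^\circ)\ge c'_\ell$ for all $\ell$, so $(x^\circ,x^\circ x^{\circ T})\in\calK$.

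The slack in Step~2 makes $\calK$ well conditioned. Mix the moments of $x^\circ$ with those of a uniformly random extension of $h$, giving the latter weight $\eps/2$. Since $c'_\ell\ge\eta W_\ell(S)$, the result is the center of a ball of radius $1/\poly(n)$ inside $\calK$, in the free coordinates $b_v,X_{uv}$ with $u\ne v$ outside $S$. So the convex programs below can be solved to the required accuracy in polynomial time. As usual, we suppress the exponentially small errors made in computing eigenvectors, Gaussian samples and Gaussian integrals.

\subsubsection{Obtaining an uncorrelated solution}\label{sec:decor}

\begin{lemma}\label{lem:decor}
Fix $\delta>0$. If Step~1 is successful, then a polynomial time procedure finds, with probability at least $10^{-40k/\delta}$, a solution $(b,X)\in\calK$ with $D(X-bb^T)D\preceq2\delta I$.
\end{lemma}

\begin{proof}
We maintain a vector $m\in\R^V$, initially $0$. The matrix
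\[
M_m(b,X)=D(X-bb^T)D+(Db-m)(Db-m)^T
\]
is affine in $(b,X)$. By the minimax theorem,
\[
\min_{\calK}\lambda_{\max}(M_m)=\max_{H\succeq0,\ \tr H=1}\ \min_{\calK}\ \langle H,M_m\rangle .
\]
Solving both sides to accuracy $\delta/2$ gives one of two outcomes. The first is a solution with $M_m\preceq2\delta I$, which we output. The second is a matrix $H\succeq0$ of trace $1$ with $\langle H,M_m\rangle\ge\delta$ on all of $\calK$. In that case we sample $g\sim\calN(0,H)$, replace $m$ by $m+\sqrt\delta\,g/20$, and repeat. We allow at most $40k/\delta$ updates.

Put $z=Dx^\circ-m$. Since $M_m(x^\circ,x^\circ x^{\circ T})=zz^T$, the variable $\langle g,z\rangle$ has variance at least $\delta$. Thus $\langle g,z\rangle\ge\sqrt\delta$ with probability at least $0.15$. Also $\|g\|^2\le20$ with probability at least $0.95$. Both hold with probability at least $0.1$, and then $\|z\|^2$ falls by at least $2\delta/20-\delta/20=\delta/20$. Initially $\|z\|^2=\tr D^2\le2k$. So if every update is of this kind, the procedure outputs a solution after at most $40k/\delta$ updates.
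\end{proof}

\subsubsection{Rounding Procedure}\label{sec:walk}

The constant $\delta_0$ in the next lemma does not depend on $k$. This is what replaces the union bound.

\begin{lemma}\label{lem:walk}
For every $\zeta>0$ there is $\delta_0>0$ with the following property. Let $K\succeq0$ have diagonal entries in $\{0,1\}$ and satisfy $DKD\preceq\delta_0I$. Let $t_v\in[-\infty,\infty]$, with $t_v=\pm\infty$ whenever $K_{vv}=0$. For $Z\sim\calN(0,K)$, let $Y_v=1$ if $Z_v\le t_v$ and $Y_v=-1$ otherwise. Then in deterministic polynomial time one can find $y\in\{\pm1\}^V$, with $y_v=Y_v$ whenever $t_v$ is infinite, such that
\[
\Pr_{uv\sim\mu_\ell}[y_u\ne y_v]\ \ge\ \Pr_{uv\sim\mu_\ell,\,Z}[Y_u\ne Y_v]-\zeta\qquad\text{for all }\ell.
\]
\end{lemma}

To describe the procedure, take translates $a_v^+,a_v^-:\R\to[0,1]$ of two fixed smooth functions (or constants, if $t_v$ is infinite). We require $a_v^+(z)\le\mathbf 1[z\le t_v]$ and $a_v^-(z)\le\mathbf 1[z>t_v]$, with equality when $|z-t_v|\ge\zeta/4$. Put
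\[
F_{uv}(z)=a_u^+(z_u)a_v^-(z_v)+a_u^-(z_u)a_v^+(z_v),\qquad
\Psi_\ell(z,K)=\E_{uv\sim\mu_\ell}\ \E_{Z\sim\calN(0,K)}F_{uv}(z+Z).
\]
The function $\Psi_\ell$ and its gradient are sums of two-dimensional Gaussian integrals. Let $B=B(\zeta)\ge1$ bound the partial derivatives of every $F_{uv}$ up to order three. Set $\xi=\zeta/(14B)$ and $\delta_0=\xi^3/2$. The procedure is given in Figure~\ref{fig:walk}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
Start from $z=0$ and the given $K$, and repeat the following.
\begin{enumerate}
\item For every $v$ with $K_{vv}\le\xi^2$, set row and column $v$ of $K$ to zero. Call the other vertices \emph{alive}.
\item Call graph $\ell$ \emph{open} if $\sum_{v\text{ alive}}\pi_\ell(v)>\xi$. If no graph is open, stop and output $y$, where $y_v=1$ if and only if $z_v\le t_v$.
\item Let $K'$ be the part of the spectral decomposition of $K$ with eigenvalues at least $\xi^2/2$. Choose $\phi$ in the range of $K'$ with $\|\phi\|_2=\xi/2$ and $\langle\phi,\nabla_z\Psi_\ell(z,K)\rangle=0$ for every open $\ell$.
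\item Set $z\leftarrow z+\phi$ and $K\leftarrow K-\phi\phi^T$.
\end{enumerate}
\end{minipage}}
\caption{Rounding procedure}\label{fig:walk}
\end{figure}

\subsubsection{Analysis of the rounding procedure}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
\emph{A step always exists.} Since $\phi\phi^T\preceq K'$, the conditions $K\succeq0$ and $DKD\preceq\delta_0I$ hold throughout. Suppose that $j\ge1$ graphs are open. Every alive vertex has $K'_{vv}\ge\xi^2/2$, so
\[
\delta_0\cdot\mathrm{rank}(K')\ \ge\ \tr(DK'D)\ \ge\ \frac{\xi^2}2\sum_{v\text{ alive}}\pi(v)\ >\ \frac{\xi^3}2\,j=\delta_0\,j .
\]
Hence $\phi$ exists. Each step lowers $\tr K$ by $\xi^2/4$, so there are at most $4n/\xi^2$ steps.

\emph{The values are preserved.} Fix $\ell$. For each $v$, the probability that $|Z_v-t_v|<\zeta/4$ is at most $\zeta/4$. So initially $\Psi_\ell\ge\Pr[Y_u\ne Y_v]-\zeta/2$. Zeroing row and column $v$ changes $\Psi_\ell$ by at most $B\xi\pi_\ell(v)$. These changes total at most $2B\xi$.

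Consider a step taken while $\ell$ is open. Let $G(s)=\Psi_\ell(z+s\phi,K-\phi\phi^T)$, and let $\nu$ be a standard normal variable. The value of $\Psi_\ell$ is $\E G(\nu)$ before the step and $G(1)$ after it. The choice of $\phi$ says that $\E G'(\nu)=0$. Put $M=\sup|G'''|$. Taylor's theorem gives $|G'(0)|\le M/2$, and then
\[
|G(1)-\E G(\nu)|\le|G'(0)|+\frac{1+\E|\nu|^3}{6}M\le M .
\]
Moreover
\[
M\le B\E_{uv\sim\mu_\ell}(|\phi_u|+|\phi_v|)^3\le2B\xi\sum_v\pi_\ell(v)\phi_v^2 .
\]
Over all steps, $\phi_v^2$ sums to at most $1$. So these changes total at most $4B\xi$.

When $\ell$ ceases to be open, the edges with an alive endpoint have $\mu_\ell$-weight at most $\xi$. On every other edge, $F_{uv}$ already has its final value, and $F_{uv}(z)\le\mathbf 1[y_u\ne y_v]$. The total loss is at most $\zeta/2+7B\xi=\zeta$.
\end{proof}

It remains to choose the rule. The next lemma is proved in Appendix~\ref{app}.

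\begin{lemma}\label{lem:ratio}
The rule with cutoff $\theta=0.94$ and
\[
r(b)=\begin{cases}2\Phi\bigl(\sqrt{30/31}\,\artanh b\bigr)-1&\text{if }|b|\le0.94,\\ b&\text{otherwise}\end{cases}
\]
has ratio $0.878301$.
\end{lemma}

\subsubsection{Combining the steps}

\begin{theorem}\label{thm:transfer}
Fix a rule of ratio $\alpha$ and $\eps\in(0,1/5]$. Then $2^{O(k)}$ independent trials find, with probability at least $0.9$, a cut $y$ with $\val_\ell(y)\ge(\alpha-4\eps)c_\ell$ for all $\ell$. The total time is $2^{O(k)}\poly(N)$.
\end{theorem}

\begin{proof}
Let $\zeta=\eps\eta$, and take $\delta_0$ from Lemma~\ref{lem:walk}. Choose $\beta\in(0,1)$ so that $1-b^2\le\beta$ implies $|r(b)-\sign b|\le\zeta$. Set $\delta=\beta\delta_0/2$. By Lemmas~\ref{lem:pre} and~\ref{lem:decor}, a trial finds the solution $(b,X)$ of Step~3 with probability $2^{-O(k)}$.

Applied to $(b,X)$, the rule gives a random cut $Y$ with $Y|_S=h$ and $\E\val_\ell(Y)\ge\alpha(1-\eps)c'_\ell$. For each $v$ with $1-b_v^2\le\beta$, replace $Y_v$ by $\sign b_v$; that is, put $Z_v=0$ and $t_v=\pm\infty$. This loses at most $\zeta W_\ell(S)$ in expectation.

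Let $K$ be the covariance matrix of the modified $Z$. Its nonzero part is block diagonal, with one block for the correlated vertices and one $1\times1$ block for each independent vertex. Each block is a principal submatrix of $X-bb^T$ with rows and columns scaled by factors of at most $\beta^{-1/2}$. Hence $DKD\preceq(2\delta/\beta)I=\delta_0I$. Lemma~\ref{lem:walk} now gives $y$ with $y|_S=h$ and
\[
\val_\ell(y)\ge\alpha(1-\eps)c'_\ell-2\zeta W_\ell(S)\ge(\alpha-3\eps)c'_\ell .
\]
Since $c'_\ell\ge(1-\eps)c_\ell$, the guarantee follows. It can be checked directly, so we repeat the trial and output any cut that meets it.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:ratio} with $\eps=10^{-7}$.

\section{Open Questions}

The main remaining question is the exact approximation threshold, which is open even for constant $k$. By Theorem~\ref{thm:transfer}, any better threshold rule would apply at once for all $k=O(\log n)$. We do not know whether threshold rules are optimal. It would also be interesting to achieve the running time of Theorem~\ref{thm:main} deterministically.

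\begin{thebibliography}{ABGNSS20}\small

\bibitem[ABG16]{ABG16} P.~Austrin, S.~Benabbas, and K.~Georgiou. Better balance by being biased: A 0.8776-approximation for Max Bisection. {\em ACM Trans. Algorithms}, 13(1), 2016.

\bibitem[ABGNSS20]{ABGNSS20} S.~Abbasi-Zadeh, N.~Bansal, G.~Guruganesh, A.~Nikolov, R.~Schwartz, and M.~Singh. Sticky Brownian rounding and its applications to constraint satisfaction problems. In {\em SODA}, 2020.

\bibitem[BF81]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. {\em Discrete Appl. Math.}, 3(1):1--8, 1981.

\bibitem[BHPZ25]{BHPZ25} J.~Brakensiek, N.~Huang, A.~Potechin, and U.~Zwick. MAX BISECTION might be harder to approximate than MAX CUT. arXiv:2512.04951, 2025.

\bibitem[BK20]{BK20} A.~Bhangale and S.~Khot. Simultaneous Max-Cut is harder to approximate than Max-Cut. In {\em CCC}, pages 9:1--9:15, 2020.

\bibitem[BKKST18]{BKKST18} A.~Bhangale, S.~Khot, S.~Kopparty, S.~Sachdeva, and D.~Thiruvenkatachari. Near-optimal approximation algorithm for simultaneous Max-Cut. In {\em SODA}, 2018. arXiv:1801.04497.

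\bibitem[BKS15]{BKS15} A.~Bhangale, S.~Kopparty, and S.~Sachdeva. Simultaneous approximation of constraint satisfaction problems. In {\em ICALP}, 2015. arXiv:1407.7759.

\bibitem[BRS11]{BRS11} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In {\em FOCS}, 2011.

\bibitem[EN19]{EN19} R.~Eldan and A.~Naor. Krivine diffusions attain the Goemans--Williamson approximation ratio. Preprint, 2019.

\bibitem[FK99]{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. {\em Combinatorica}, 19(2):175--220, 1999.

\bibitem[GS11]{GS11} V.~Guruswami and A.~K. Sinop. Lasserre hierarchy, higher eigenvalues, and approximation schemes for graph partitioning and quadratic integer programming with PSD objectives. In {\em FOCS}, 2011.

\bibitem[GS12]{GS12} V.~Guruswami and A.~K. Sinop. Faster SDP hierarchy solvers for local rounding algorithms. In {\em FOCS}, 2012.

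\bibitem[GW95]{GW95} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. {\em J. ACM}, 42(6):1115--1145, 1995.

\bibitem[Har60]{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? {\em J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem[KKMO07]{KKMO07} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? {\em SIAM J. Comput.}, 37(1):319--357, 2007.

\bibitem[LLZ02]{LLZ02} M.~Lewin, D.~Livnat, and U.~Zwick. Improved rounding techniques for the MAX 2-SAT and MAX DI-CUT problems. In {\em IPCO}, 2002.

\bibitem[LM15]{LM15} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. {\em SIAM J. Comput.}, 44(5):1573--1582, 2015.

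\end{thebibliography}

\appendix

\section{Deferred Proofs}\label{app}

This appendix proves Lemma~\ref{lem:ratio}, and its notation is local. Put
\[
\alpha=0.878301,\quad c^2=\tfrac{30}{31},\quad t(b)=c\artanh b,\quad a=\tfrac5{62},\quad p(x)=ax\bigl(x-\tfrac15\bigr),\quad \mu=0.000116 .
\]

\subsection{Estimates in one variable}

Let $J(v)=e^{-v/2}+v\int_0^1e^{-vx^2/2}\,dx$. For a standard normal $\nu$ we have $\E|\nu-m|=\sqrt{2/\pi}\,J(m^2)$. For $U,V\ge0$ define
\[
g(U)=\log J\bigl(c^2(e^U-1)\bigr)-\frac U2,\qquad f(V)=\frac{c^2\tau^2-V}2\quad\text{where }V=2\log\cosh\tau .
\]

\begin{claim}\label{cl:fg}
We have $f(V)\ge p(V)\ge-1/1240$ and $g(U)\le\mu+p(U)-a(U-0.72)_+^2$. Also $g(U)\le0$ for $U\le0.18$.
\end{claim}

\begin{proof}
Comparing power series gives $(1-\tau^2/3)\sinh^2\tau\le\tau^2$, that is, $\tanh\tau\le\tau/\sqrt{1+2\tau^2/3}$ for $\tau\ge0$. Integrating gives $V\le3(\sqrt{1+2\tau^2/3}-1)$, or $\tau^2\ge V+V^2/6$. This is the bound on $f$.

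Write $v=c^2(e^U-1)$. Differentiation gives
\[
g'(U)=\frac{c^2T-1}{2(1+vT)},\qquad\text{where }T=\int_0^1e^{v(1-x^2)/2}\,dx=\sum_{j\ge0}\frac{v^j}{(2j+1)!!}.
\]
In the series for $(5c^2-v)T$, every coefficient beyond the linear one is negative. Hence
\[
(5c^2-v)T\le4.839+0.613v-0.02v^3-0.004v^4<6,
\]
where the last step uses the tangent to $0.02v^3+0.004v^4$ at $v=2.5$. This says that $g'\le1/10$ everywhere.

For $U\le0.72$ we have $v<5$, so $T\le1+(v/3)/(1-v/5)$. The formula for $g'$ is increasing in $T$. Therefore
\[
g'(U)+\frac1{62}\le\frac{v(165+2v)}{62(15+12v+2v^2)}\le\frac{11}{62}\cdot\frac{v}{1+0.775v}\le\frac5{31}\cdot\frac{33}{31}\cdot\frac U{1+U/4},
\]
where the last step uses $1/(e^U-1)\ge1/U-1/2$. Since $p'(U)=\frac5{31}U-\frac1{62}$, we obtain
\[
g'(U)\le p'(U)+\tfrac5{31}U\bigl(\tfrac2{31}-\tfrac U4\bigr)_+\qquad(U\le0.72).
\]
The last term has total integral $\frac5{31}(\frac8{31})^3/24<\mu$. As $g(0)=0$ and $p'(0.72)=1/10$, the main bound on $g$ follows. The same display gives $g(U)\le aU(\frac{33}{31}U-\frac15)\le0$ for $U\le0.18$.
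\end{proof}

Let $E(b)=e^{-t(b)^2/2}/\sqrt{1-b^2}$. This equals $e^{-f(V)}$ at $V=-\log(1-b^2)$, so $E\le1.001$. On $[0,0.94]$ we have $r'(b)=c\sqrt{2/\pi}\,E(b)/\sqrt{1-b^2}$. In the variable $\tau=\artanh b$, the logarithmic derivatives of $r'$ and $E$ are $2\tanh\tau-c^2\tau$ and $\tanh\tau-c^2\tau$. So on this interval $r$ is convex, and $E$ first increases and then decreases. The following values are correct to within $10^{-5}$.
\[
\begin{array}{c|ccccc}
b&0&0.6&0.8&0.9&0.94\\\hline
r(b)&0&0.50468&0.72019&0.85246&0.91269\\
r'(b)&0.78491&0.97202&1.21587&1.44743&\\
E(b)&1&0.99071&0.92943&0.80381&0.67955
\end{array}
\]
Tangents and chords give
\begin{gather}
r(u)\ge\max\{0.7849u,\ \ 0.972u-0.0786,\ \ 1.215u-0.2526\}\quad\text{on }[0,0.94],\label{eq:tan}\\
r(u)\le0.901u\text{ on }[0,0.8],\qquad r(u)\le0.948u\text{ on }[0,0.9],\qquad r(u)\le0.971u\text{ on }[0,0.94].\label{eq:chord}
\end{gather}

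\subsection{Proof of Lemma~\ref{lem:ratio}}

Since $r$ is odd, we may negate one endpoint of the edge. It then suffices to show that signs $Y,Y'$ rounded from a configuration $(b,u,q)$ satisfy
\begin{equation}\label{eq:goal}
1+\E[YY']\ge\alpha(1+q).
\end{equation}
By symmetry assume $b\ge|u|$. Put $\gamma=q-bu$. The configuration inequalities give $-(1-b)(1-u)\le\gamma\le(1-b)(1+u)$, and in particular $q\le1-b+u$.

\paragraph{Case 1: $b>0.94$.}
The signs are independent, so it suffices to show $1+b\,r(u)\ge\alpha(2-b+u)$. If $u\le0$, then $1+b\,r(u)\ge1+bu\ge b(2-b+u)$. If $u\ge0$, the difference of the two sides is at least $0.069+0.94\,r(u)-\alpha u$. This is positive by the first line in (\ref{eq:tan}) for $u\le0.4$, and by the second line for $u\ge0.4$. (The second line also lies below $r(u)=u$ for $u>0.94$.)

\medskip
From now on $b\le0.94$. Write $b=\tanh\tau$, $u=\tanh\sigma$, $t=t(b)$ and $t'=t(u)$. The Gaussian correlation $\rho=\gamma/\sqrt{(1-b^2)(1-u^2)}$ satisfies $-e^{-(\tau+\sigma)}\le\rho\le e^{-(\tau-\sigma)}$. The derivative in $\rho$ of the bivariate normal distribution function is its density. Hence $\E[YY']=r(b)r(u)+C$, where
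\[
C=\frac2\pi\int_0^\rho\frac{e^{-R(s)/2}}{\sqrt{1-s^2}}\,ds,\qquad
R(s)=\frac{(t-t')^2}{2(1-s)}+\frac{(t+t')^2}{2(1+s)}=t^2+\frac{(t'-st)^2}{1-s^2}.
\]
With $\Delta=1-\alpha+r(b)r(u)-\alpha bu$, the goal (\ref{eq:goal}) reads $\Delta+C-\alpha\gamma\ge0$.

Suppose $\gamma\ge0$, and put $d=\tau-\sigma$. The average of $R(s)-t^2-t'^2$ over $[0,\rho]$ is at most $c^2d^2\rho/(4(1-\rho))\le c^2d^2/(4(e^d-1))$, and at most $0$ if $d=0$. Since $d^2/(e^d-1)<0.65$, Jensen's inequality gives
\begin{equation}\label{eq:cov}
C\ge\tfrac2\pi e^{-0.079}E(b)E(u)\,\gamma\ge0.588\,E(b)E(u)\,\gamma\qquad(\gamma\ge0).
\end{equation}

\paragraph{Case 2: $\gamma\ge0$ and $0.9\le b\le0.94$.}
If $u\le0$, then (\ref{eq:chord}) gives $\Delta\ge0.1216-0.065|u|$, while $\alpha\gamma\le0.088(1-|u|)$ and $C\ge0$.

Let $u\ge0$. Write $b=0.9+x$ and $W=(1+u)E(u)$. By convexity, $r(b)\ge0.8524+1.44x$. Since $r'$ is increasing, $E(b)\ge E(0.9)\sqrt{1-10x}$, and so $(1-b)E(b)\ge0.08(1-15x)$. By (\ref{eq:cov}) and $\gamma\le(1-b)(1+u)$,
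\begin{align*}
\Delta+C-\alpha\gamma&\ge1-\alpha(2-b+u)+r(b)r(u)+0.588(1-b)E(b)W\\
&\ge\bigl[0.0338+0.8524\,r(u)-\alpha u+0.047W\bigr]+x\bigl[\alpha+1.44\,r(u)-0.705W\bigr].
\end{align*}
The second bracket is positive, because $r(u)\ge0.7849u$ and $W\le1.001(1+u)$. For the first, use the three lines of (\ref{eq:tan}) on $[0,0.4]$, $[0.4,0.8]$ and $[0.8,0.94]$ respectively. We have $W\ge0.929(1+u)$ on the first two intervals and $W\ge1.222$ on the third. The resulting lower bounds are $0.077-0.166u$, $\ 0.01-0.007u$ and $0.157u-0.125$. Each is positive on its interval.

\paragraph{Case 3: $\gamma\ge0$, $b\le0.9$ and $q\le0$.}
Here $u\le0$, and $\Delta\ge0.105$ by (\ref{eq:chord}). Also $\gamma\le\min\{b|u|,(1-b)(1-|u|)\}\le1/4$. If $b\le0.8$, then $E(b),E(u)\ge0.929$, and (\ref{eq:cov}) gives $\alpha\gamma-C\le0.093$. Otherwise $\gamma\le0.2$ and $E(b),E(u)\ge0.8$, which gives $\alpha\gamma-C\le0.101$.

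\paragraph{Case 4: $\gamma\ge0$, $b\le0.9$ and $q>0$.}
This case contains the configurations that determine the ratio. It is treated in Section~\ref{app:main}.

\paragraph{Case 5: $\gamma<0$.}
Now put $d=\tau+\sigma$, so that $|\rho|\le e^{-d}$. Let $P=\sqrt{(1-b^2)(1-u^2)}$ and $P_r=\sqrt{(1-r(b)^2)(1-r(u)^2)}$. The Hermite expansion gives $|C|\le|\rho|P_r$. Also $1+r(b)r(u)\ge P_r$. Therefore
\[
1+\E[YY']\ge(1-|\rho|)P_r,\qquad 1+q=P(\cosh d-|\rho|)\le(1-|\rho|)P\,\frac{e^d+1}2,
\]
where we used $\cosh d-1=(e^d-1)(1-e^{-d})/2$. Since $P_r\ge P$, this proves (\ref{eq:goal}) when $e^d\le1.277$.

It also covers $u\le-0.8$. On $[0.8,0.94]$, convexity gives $1-r(x)\ge1.39(1-x)$ and $1+r(x)\ge1+0.9x\ge0.95(1+x)$. So $P_r\ge1.32P$, while $e^d\le\sqrt{1.94/0.06}/3<1.9$.

In what remains, $u>-0.8$ and $|\rho|\le0.7831$, so $\frac2\pi\arcsin|\rho|\le0.732|\rho|$. If $u\ge0$, then $R(s)\ge t^2+t'^2$ for $s\le0$. Hence $|C|\le0.732E(b)E(u)|\gamma|\le\alpha|\gamma|$, and $\Delta\ge0$ by Cases 2--4 applied with $\gamma=0$.

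If $-0.8<u<0$, then $\Delta\ge1-\alpha$, because $0.971\cdot0.901<\alpha$. Put $z=\sqrt{1-u^2}\ge\sqrt{1-b^2}$. From $R(s)\ge t^2$ we get
\[
|C|-\alpha|\gamma|\le|\rho|\sqrt{1-b^2}\,(0.733-\alpha z)\le0.7831\cdot\frac{0.733^2}{4\alpha}<0.12<1-\alpha .
\]

\subsection{Proof of Case 4}\label{app:main}

If $q=1$, then $Y=Y'$. So let $q=\cos\omega$ with $0<\omega<\pi/2$. We must show that $\Pr[Y\ne Y']\le1-\alpha(1+\cos\omega)/2$. It suffices to prove
\begin{equation}\label{eq:sigma}
\pi e^{-\mu}\Pr[Y\ne Y']\le\omega+\Sigma(\omega),\qquad\text{where }\Sigma(\omega)=1.76175-1.37948\cos\omega-\omega .
\end{equation}
The function $\Sigma$ is convex on $[0,\pi/2]$. We use three of its tangents.
\[
\begin{array}{c|ccc}
\omega&0.81&0.82&0.87\\\hline
\Sigma(\omega)\ge&0.000600&0.000639&0.00222\\
\Sigma'(\omega)\in&(-0.0009,\,0)&(0.0086,\,0.0087)&(0.054,\,0.055)
\end{array}
\]

\paragraph{The arc.}
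Realize the configuration by two unit vectors at angle $\omega$, whose inner products with a unit vector $\mathbf v_0$ are $b$ and $u$. Let $\mathbf v(\psi)$, for $0\le\psi\le\omega$, be the unit speed arc between them. Put $h(\psi)=\langle\mathbf v(\psi),\mathbf v_0\rangle$. Then $w=1-h^2-h'^2$ is constant along the arc. We claim that
\begin{equation}\label{eq:w}
w\ge0.095\ \text{ always},\qquad w\ge0.155\ \text{ if }\omega\ge0.85,\qquad w\ge0.169\ \text{ if }\omega\ge0.98 .
\end{equation}
Indeed, $w=1-b^2-m^2$ with $m=h'(0)=(u-b\cos\omega)/\sin\omega$.

If $m\le0$, then $q\le1-b+u$ gives $|m|\le(1-b)\tan\frac\omega2$, and $u\ge-b$ gives $|m|\le b\cot\frac\omega2$. So $m^2\le(1-b)\min\{b,1-b\}$, and $w\ge0.18$.

If $m>0$, put $x=1-b^2\ge0.19$. Then $u\le b$ gives $m\le b\tan\frac\omega2$, and $\gamma\ge0$ gives $m\le(x/b)\cot\omega$. Multiplying these shows that $w\ge x/2$. This proves the first bound in (\ref{eq:w}), and all three when $x\ge0.34$. For $0.19\le x\le0.34$, use $w\ge x-x^2\cot^2\omega/(1-x)$. The right side is concave in $x$, and it satisfies the other two bounds at both endpoints.

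\paragraph{Counting sign changes.}
Write $\mathbf v=h\mathbf v_0+\sqrt{1-h^2}\,\mathbf n$ with $\mathbf n(\psi)$ a unit vector. Then $\|\mathbf n'\|=\sqrt w/(1-h^2)$. Let $Z(\psi)$ be the inner product of $\mathbf n(\psi)$ with a standard Gaussian vector. The variables $Z(\psi)$ and $Z'(\psi)$ are independent. If $Y\ne Y'$, then $Z-t(h)$ vanishes somewhere on the arc. By Rice's formula for the expected number of zeros,
\begin{equation}\label{eq:rice}
\Pr[Y\ne Y']\le\int_0^\omega\varphi(t(h))\,\frac{\E|\sqrt w\,\nu-ch'|}{1-h^2}\,d\psi=\frac1\pi\int_0^\omega e^{g(U)-f(V)}\,d\psi .
\end{equation}
Here $V=-\log(1-h^2)$ and $U=\log(1+h'^2/w)$. Their sum is the constant $L=-\log w$.

Suppose first that $L\le1/5$. Claim~\ref{cl:fg} gives $g(U)-f(V)\le1/1240$. This is immediate if $U\le0.18$; otherwise $V\le0.02$ and $g-f\le\mu+0.004a$. So the left side of (\ref{eq:sigma}) is at most $1.0007\,\omega$. The tangents at $0.81$ and $0.82$ show that $\Sigma(\omega)\ge0.0007\,\omega$, which proves (\ref{eq:sigma}).

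Now let $L\ge1/5$, and put $\kappa=\min\{\frac5{31}(L-\frac15),\frac15\}$. We have $p(U)-p(V)=a(U-V)(L-\frac15)$. If $L>1.44$, then also $(U-V)(L-1.44)\le(U-0.72)_+^2$, by the AM--GM inequality. So in both ranges Claim~\ref{cl:fg} gives $g(U)-f(V)\le\mu+\kappa(U-V)/2$. Thus
\[
e^{g(U)-f(V)-\mu}\le\Bigl(\frac{1-h^2}{\sqrt w}\Bigr)^{\kappa}\le1+\kappa\Bigl(\frac{1-h^2}{\sqrt w}-1\Bigr).
\]
The slope $s=h'(\omega/2)$ satisfies $|s|=(b-u)/(2\sin\frac\omega2)\le\sin\frac\omega2$. Also $\int_0^\omega h^2\,d\psi=(1-w)\frac{\omega+\sin\omega}2-s^2\sin\omega$. By (\ref{eq:rice}), the left side of (\ref{eq:sigma}) is therefore at most $\omega+\kappa Q(L,\omega)$, where
\[
Q(L,\omega)=e^{-L/2}\,\frac{\omega+\sin\omega}2+e^{L/2}\,\frac{\omega-\sin\omega\cos\omega}2-\omega .
\]
It remains to show that $\kappa Q\le\Sigma$ in the range (\ref{eq:w}).

\paragraph{Angles $\omega\le0.98$.}
The function $Q$ is convex in $L$. Suppose that $Q(\frac15,\omega)\le Q_0$ and $Q(L_1,\omega)<0$. The chord then gives $\kappa Q\le\frac5{31}Q_0(L_1-\frac15)/4$ on $[\frac15,L_1]$. For $L_1\le L\le L_2=-\log w_{\min}$, convexity gives $\kappa Q\le\frac15Q(L_2,\omega)_+$. This yields the last column of the following table.
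\[
\begin{array}{c|cccc|c}
\omega&Q_0&L_1&w_{\min}&Q(L_2,\omega)&\max_L\kappa Q\le\\\hline
0.81&0.0558&0.44&0.095&<0&0.00054\\
0.85&0.0702&0.51&0.095&<0&0.00088\\
0.98&0.1251&1&0.155&<0.0335&0.00670
\end{array}
\]
For fixed $L$, the function $Q$ vanishes at $\omega=0$. It is convex in $\omega$ on $[0,0.98]$, since $\partial_\omega^2Q=\sin\omega\,(2\cos\omega/\sqrt w-\sqrt w/2)$. So on each interval below it suffices to compare $\kappa Q$, at the two ends, with a line lying under $\Sigma$.
\begin{itemize}
\item On $[0,0.81]$ we have $\Sigma\ge0.0006$.
\item On $[0.81,0.85]$, the tangent at $0.82$ exceeds $0.00055$ and $0.00089$ at the two ends.
\item On $[0.85,0.98]$, the tangent at $0.87$ exceeds $0.0011$ and $0.008$ at the two ends.
\end{itemize}

\paragraph{Angles $\omega\ge0.98$.}
Let $L_0=-\log0.169$. We claim that $\kappa Q(L,\omega)\le\frac15Q(L_0,\omega)$ for $\frac15\le L\le L_0$. At $\omega=0.98$ this follows from the two bounds above, since the chord bound is below $0.0041$ and $\frac15Q(L_0,0.98)>0.0042$. For larger $\omega$, consider
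\[
\partial_\omega Q=\sqrt w\,\frac{1+\cos\omega}2+\frac{\sin^2\omega}{\sqrt w}-1 .
\]
This is decreasing in $w$, because $w\le e^{-1/5}<2(1-\cos\omega)$, and it is positive at $w=0.169$. The claim follows by integrating in $\omega$.

Finally, the second derivative of $\Sigma(\omega)-\frac15Q(L_0,\omega)$ is at least $(1.379-0.4/\sqrt{0.169})\cos\omega\ge0$. At $\omega=1.2$ this function exceeds $0.0044$, and its derivative lies in $(0,0.008)$. So it is positive on $[0.98,\pi/2]$. This proves (\ref{eq:sigma}) and completes the proof of Lemma~\ref{lem:ratio}. \qed

\end{document}
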